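# A short proof of Ge's theorem on real moments of the logarithmic derivative of characteristic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge found the asymptotics of the real moments of $P'/P(1-a/N)$, as $a\to0$, for the characteristic polynomial $P$ of a random matrix in $U(N)$, $SO(2N)$ or $USp(2N)$. We give a short proof of all three results. The only fact taken from random matrix theory is Weyl's integration formula. We also find the asymptotics for all remaining positive exponents.

## 1. Introduction

Let $P$ be the characteristic polynomial of a Haar-distributed matrix in $U(N)$, $SO(2N)$ or $USp(2N)$. Throughout, $N\to\infty$, and $a=a(N)>0$ tends to $0$ at an arbitrary rate. Put
$$\delta=\frac aN,\qquad z=1-\delta,\qquad L=\frac{P'}{P}(z)=\sum_{\text{eigenvalues }\omega}\frac1{z-\omega}.$$

**Theorem 1** (Ge [G1, Theorems 1.1–1.3]). *For fixed real $K$,*
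$$
\mathbb E|L|^K\sim
\begin{cases}
\dfrac{\Gamma(\frac{K-1}2)}{2\sqrt\pi\,\Gamma(\frac K2)}\,N^Ka^{1-K}&\text{for }U(N),\ K>1,\\[3ex]
\dfrac{2^K\,\Gamma(K-\frac12)}{\sqrt\pi\,\Gamma(K)}\,N^Ka^{1-K}&\text{for }SO(2N),\ K>1,\\[3ex]
\dfrac{2^K\,\Gamma(K-\frac32)}{6\sqrt\pi\,\Gamma(K)}\,N^Ka^{3-K}&\text{for }USp(2N),\ K>3.
\end{cases}
$$

### Previous work

Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith [B+] treated even integers $K$ for $U(N)$. Alvarez and Snaith [AS] treated the integer moments $\mathbb E L^K$ for the orthogonal and symplectic groups. Both papers use ratios theorems. Alvarez, Bousseyroux and Snaith [ABS] obtained real moments for $SO(2N+1)$, where a fixed eigenvalue at $1$ dominates.

The only proof of Theorem 1 that I know is Ge's. It isolates the eigenangles in a shrinking window $|\theta|<c/N$, with $c$ chosen in terms of $a$ and $K$. Inside the window, it conditions on an eigenangle and on the number of eigenangles, using correlation functions of all orders. Outside the window, it uses three estimates from [G2], whose moment bounds rest on a ratios theorem and a discretization argument. The orthogonal and symplectic cases are sketched, and call for further ratios theorems.

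### What is new

The main contribution is the proof in §§2–4. It rests on Lemma 3, which says that under a smallness condition the $K$-th moment of a sum over eigenvalues is given by a one-dimensional integral. The lemma follows from the inequality $\det A\le e^{\operatorname{tr}(A-I)}$ and a pointwise inequality for a sum with its largest term removed.

The proof uses no ratios theorem, no higher correlation functions, no conditioning and no shrinking window. For $SO(2N)$ and $USp(2N)$, the spectrum is not split into near and far parts at all. No result of [G1] or [G2] is used.

The method also reaches the small exponents left open in [G1, Remark 3]. The following complement, which I have not seen stated elsewhere, is proved in §5. It is not needed for Theorem 1.

**Theorem 2.**

1. *For $SO(2N)$, $\mathbb E|L/N|^K\to1$ if $0<K<1$, and $\mathbb E|L/N|\to3$.*
2. *For $USp(2N)$, $\mathbb E|L/N|^K\to1$ if $0<K<3$, and $\mathbb E|L/N|^3\to4/3$.*
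3. *For $U(N)$, $\mathbb E|L/N|\sim\frac1\pi\log\frac1a$, and for $0<K<1$,*
$$\mathbb E|L/N|^K\to\frac{\Gamma(\frac{1-K}2)}{2^K\sqrt\pi\,\Gamma(1-\frac K2)}.$$

### Credit for ideas

That a single eigenvalue near $1$ produces the main term is the idea behind [G1]. It is an instance of the "single big jump" principle for heavy-tailed sums. Inequality (2) below is a form of the known sub-Poisson property of determinantal processes; see [BY], and [BD] for related exponential bounds. The cut at the mean spacing, used here for $U(N)$, goes back to Selberg's work on $\zeta'/\zeta$; see [G2].

**Notation.** We write $\|X\|_K=(\mathbb E|X|^K)^{1/K}$ and assume $a\le\frac12$. Implied constants depend only on the fixed exponents.

## 2. Weyl's formula

A matrix in $U(N)$ has eigenvalues $e^{i\theta_j}$ with $\theta_1,\dots,\theta_N\in J=[-\pi,\pi]$. A matrix in $SO(2N)$ or $USp(2N)$ has eigenvalues $e^{\pm i\theta_j}$ with $\theta_1,\dots,\theta_N\in J=[0,\pi]$. Weyl's integration formula (see [C]) says that the unordered angles have joint density
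$$\frac1{N!}\,\bigl|\det\bigl(\varphi_k(\theta_j)\bigr)\bigr|^2\quad\text{on }J^N,$$
where the $\varphi_k$ are the following $N$ orthonormal functions in $L^2(J,d\theta)$.

| Group | Functions $\varphi_k$ |
|---|---|
| $U(N)$ | $e^{ik\theta}/\sqrt{2\pi}$ for $0\le k<N$ |
| $SO(2N)$ | $1/\sqrt\pi$, and $\sqrt{2/\pi}\,\cos k\theta$ for $1\le k<N$ |
| $USp(2N)$ | $\sqrt{2/\pi}\,\sin k\theta$ for $1\le k\le N$ |

Put
$$\rho=\sum_k|\varphi_k|^2,\qquad S(f)=\sum_{j=1}^Nf(\theta_j).$$
Integrals without limits are over $J$. Expanding the two determinants in the density gives Andréief's identity: for bounded $w$,
$$\mathbb E\prod_jw(\theta_j)=\det A,\qquad A_{kl}=\int w\,\varphi_k\overline{\varphi_l}.$$
Take $w=1+tf$ and compare coefficients of $t$. This gives
$$\mathbb E\,S(f)=\int f\rho.\tag{1}$$
Next take $w=e^u$, with $u$ real and bounded. Then $A$ is positive definite. Applying $x\le e^{x-1}$ to its eigenvalues gives $\det A\le e^{\operatorname{tr}(A-I)}$, that is,
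$$\mathbb E\,e^{S(u)}\le\exp\int(e^u-1)\rho.\tag{2}$$

## 3. The key lemma

**Lemma 3.** *Let $K\ge1$ and $0<s\le\min(1,K/2)$. Let $f:J\to\mathbb C$ be measurable, with $|f|\le1$ and $\mu:=\int|f|^s\rho\le1$. Then*
$$\|S(f)\|_K=\Bigl(\int|f|^K\rho\Bigr)^{1/K}+O\bigl(\mu^{2/K}\bigr).$$

*Proof.* Let $x_1\ge\dots\ge x_N$ be the numbers $|f(\theta_j)|$ in decreasing order. Put
$$T=\Bigl(\sum_jx_j^K\Bigr)^{1/K},\qquad u_j=x_j^s,\qquad \sigma=\sum_ju_j,\qquad r=\sigma-u_1.$$
Both $|S(f)|$ and $T$ lie within $x_2+\dots+x_N$ of $x_1$. Since $s\le1$, this distance is at most $r^{1/s}$, so
$$\bigl||S(f)|-T\bigr|\le2r^{1/s}.$$
By (1), $\mathbb E\,T^K=\int|f|^K\rho$. By Minkowski's inequality, it therefore suffices to show that $\mathbb E\,r^{K/s}\ll\mu^2$.

For every integer $m\ge2$,
$$r^m+\sum_ju_j^m\le r\sigma^{m-1}+u_1\sigma^{m-1}=\sigma^m.$$
Divide by $m!$ and sum over $m\ge2$ to get
$$e^r-1-r\le e^\sigma-1-\sum_j(e^{u_j}-1).$$
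Put $\lambda=\int(e^{|f|^s}-1)\rho$, so that $0\le\lambda\le2\mu\le 2$. Since $\sigma=S(|f|^s)$, taking expectations and using (1) and (2) gives
$$\mathbb E(e^r-1-r)\le e^\lambda-1-\lambda\ll\mu^2.$$
Finally, $r^{K/s}\ll e^r-1-r$ for all $r\ge0$, because $K/s\ge2$. ∎

## 4. Proof of Theorem 1

### The integrals

Let $h(\theta)=\delta/|z-e^{i\theta}|$. Since $|z-e^{i\theta}|^2=\delta^2+4z\sin^2(\theta/2)$, we have
$$h\le1,\qquad h(\theta)\ll\frac{\delta}{|\theta|}\ \text{ on }J,\qquad h(\delta t)\to\frac1{\sqrt{1+t^2}}\ \text{ for fixed }t.\tag{3}$$
For fixed $t>0$ and $k\le N$ we have $k\delta t\le at\to0$. The table in §2 therefore gives the following.

- For $U(N)$: $\rho=\frac N{2\pi}$.
- For $SO(2N)$: $\rho\le N$ and $\rho(\delta t)\sim\frac2\pi N$.
- For $USp(2N)$: $\rho(\theta)\le\min(N,N^3\theta^2)$ and $\rho(\delta t)\sim\frac2{3\pi}Na^2t^2$.

Substitute $\theta=\delta t$. Dominated convergence gives
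$$U(N):\qquad\int_{-1/N}^{1/N}h^p\rho\sim\frac a\pi\int_0^\infty\frac{dt}{(1+t^2)^{p/2}}=\frac{\Gamma(\frac{p-1}2)}{2\sqrt\pi\,\Gamma(\frac p2)}\,a\qquad(p>1),\tag{4}$$
$$SO(2N):\qquad\int h^{2p}\rho\sim\frac{2a}\pi\int_0^\infty\frac{dt}{(1+t^2)^p}=\frac{\Gamma(p-\frac12)}{\sqrt\pi\,\Gamma(p)}\,a\qquad(p>\tfrac12),\tag{5}$$
$$USp(2N):\qquad\int h^{2p}\rho\sim\frac{2a^3}{3\pi}\int_0^\infty\frac{t^2\,dt}{(1+t^2)^p}=\frac{\Gamma(p-\frac32)}{6\sqrt\pi\,\Gamma(p)}\,a^3\qquad(p>\tfrac32).\tag{6}$$
We also use the Poisson kernel identity
$$2z\operatorname{Re}\frac1{z-e^{i\theta}}=1-\frac{1-z^2}{|z-e^{i\theta}|^2}.\tag{7}$$

### The orthogonal and symplectic groups

Pairing conjugate eigenvalues and summing (7) gives
$$z\delta L=a-(1+z)\,S(h^2).\tag{8}$$
Apply Lemma 3 with $f=h^2$. Provided $\mu=\int h^{2s}\rho\le1$, it gives
$$z\delta\,\|L\|_K=(1+z)\Bigl(\int h^{2K}\rho\Bigr)^{1/K}+O\bigl(a+\mu^{2/K}\bigr).$$

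For $SO(2N)$ and $K>1$, take $s=\min(1,K/2)>\frac12$. Then $\mu\ll a$ by (5), so the error is $o(a^{1/K})$.

For $USp(2N)$ and $K>3$, take $s=1$. Then
$$\mu=\int h^2\rho\ll\int_0^\infty\frac{\delta^2}{\theta^2}\min(N,N^3\theta^2)\,d\theta=2a^2,\tag{9}$$
so the error is $o(a^{3/K})$.

By (5) and (6), the error is negligible in both cases. Hence $\mathbb E|L|^K\sim(2/\delta)^K\int h^{2K}\rho$, and (5) and (6) with $p=K$ give the stated formulas.

### The unitary group

Write $\delta L=S(f)+aS(g)$, where
$$f(\theta)=\frac{\delta\,\mathbf 1_{|\theta|\le1/N}}{z-e^{i\theta}},\qquad g(\theta)=\frac{\mathbf 1_{|\theta|>1/N}}{N(z-e^{i\theta})}.$$

We first show that $\|S(g)\|_K\ll1$. By (3), $|g(\theta)|\ll1/(N|\theta|)$, so $|g|\ll1$ and $\int|g|^2\rho\ll1$. The function $\operatorname{Im}g$ is odd, so $\int(\operatorname{Im}g)\rho=0$. The Poisson kernel has mean $1$, so (7) gives $\int|\operatorname{Re}g|\,\rho\le1/z\le2$. Thus, for each of the four functions $u=\pm\operatorname{Re}g,\ \pm\operatorname{Im}g$, inequality (2) gives
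$$\mathbb E\,e^{S(u)}\le\exp\int\bigl(u+O(u^2)\bigr)\rho\ll1.$$
Every moment of $|S(g)|$ is therefore bounded.

Now apply Lemma 3 to $f$, with $s=\min(\frac34,\frac K2)$. Here
$$\mu\ll N\int_0^{1/N}(\delta/\theta)^s\,d\theta\ll a^s.$$
So for every $K\ge1$,
$$\delta\,\|L\|_K=\Bigl(\int_{-1/N}^{1/N}h^K\rho\Bigr)^{1/K}+O\bigl(a+a^{2s/K}\bigr).\tag{10}$$
If $K>1$ then $2s>1$, so the error is $o(a^{1/K})$. Now (4) with $p=K$ gives the stated formula. This completes the proof of Theorem 1. ∎

## 5. The remaining exponents: proof of Theorem 2

**Parts 1 and 2.** By (8),
$$zL/N=1-X,\qquad X=(1+z)S(h^2)/a\ge0.$$
Let $\kappa=1$ for $SO(2N)$ and $\kappa=3$ for $USp(2N)$.

For $SO(2N)$, (1) and (5) give $\mathbb EX\to2$. By subadditivity of $x^{3/4}$, they also give $\mathbb EX^{3/4}\ll a^{-3/4}\int h^{3/2}\rho\ll a^{1/4}$.

For $USp(2N)$, (1) and (9) give $\mathbb EX\ll a$. Lemma 3 with $K=3$ and $s=1$, together with (6) and (9), gives $\mathbb EX^3\to\frac13$.

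In both cases $X\to0$ in probability and $\mathbb EX^\kappa$ is bounded. Hence the variables
$$|1-X|^K\quad(0<K<\kappa)\qquad\text{and}\qquad|1-X|^\kappa-X^\kappa=O(1+X^{\kappa-1})$$
are uniformly integrable and tend to $1$ in probability. Their expectations tend to $1$, which proves both parts.

**Part 3, $K=1$.** The error in (10) is $O(a)$. Also $h(\delta t)\sim(1+t^2)^{-1/2}$ uniformly for $|t|\le1/a$. So the main term in (10) is asymptotic to $\frac a\pi\log\frac1a$, as required.

**Part 3, $0<K<1$.** Let $L_1=P'(1)/P(1)$, and choose $p$ with $\max(K,\frac12)<p<1$. We have $|L-L_1|\le\sum_jh(\theta_j)/|1-e^{i\theta_j}|$. Formula (1) extends to all nonnegative $f$ by monotone convergence. Subadditivity of $x^p$ and (3) then give
$$\mathbb E|L-L_1|^p\ll N\int_0^\infty\frac{\min(1,\delta/\theta)^p}{\theta^p}\,d\theta\ll N^pa^{1-p}.$$
Therefore
$$\bigl|\mathbb E|L/N|^K-\mathbb E|L_1/N|^K\bigr|\le\mathbb E|(L-L_1)/N|^K\to0.$$

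The law of $L_1$ follows from a known argument for Cauchy laws (compare [AW], [NN]). The function
$$H(\zeta)=\frac1N\sum_j\frac{1+\zeta e^{i\theta_j}}{1-\zeta e^{i\theta_j}}$$
has positive real part in the unit disc, and $H(0)=1$. Also $H(1)=2L_1/N-1=iY$ with $Y$ real. For $t>0$, the function $e^{-tH}$ is bounded and holomorphic in the disc, so its mean over the unit circle is $e^{-t}$. By rotation invariance of Haar measure, $\mathbb E\,e^{-itY}=e^{-t}$. Thus $Y$ is standard Cauchy, and
$$\mathbb E|L_1/N|^K=\frac1{2^K\pi}\int_{-\infty}^\infty(1+y^2)^{K/2-1}\,dy=\frac{\Gamma(\frac{1-K}2)}{2^K\sqrt\pi\,\Gamma(1-\frac K2)}.\qquad∎$$

## References

[ABS] E. Alvarez, P. Bousseyroux and N. C. Snaith, *Asymptotics of non-integer moments of the logarithmic derivative of characteristic polynomials over $SO(2N+1)$*, arXiv:2303.07813.

[AS] E. Alvarez and N. C. Snaith, *Moments of the logarithmic derivative of characteristic polynomials from $SO(N)$ and $USp(2N)$*, J. Math. Phys. 61 (2020), 103506.

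[AW] M. Aizenman and S. Warzel, *On the ubiquity of the Cauchy distribution in spectral problems*, Probab. Theory Related Fields 163 (2015), 61–87.

[B+] E. C. Bailey, S. Bettin, G. Blower, J. B. Conrey, A. Prokhorov, M. O. Rubinstein and N. C. Snaith, *Mixed moments of characteristic polynomials of random unitary matrices*, J. Math. Phys. 60 (2019), 083509.

[BD] J. Breuer and M. Duits, *The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles*, arXiv:1301.2061.

[BY] B. Błaszczyszyn and D. Yogeshwaran, *Clustering comparison of point processes with applications to random geometric models*, arXiv:1212.5285.

[C] J. B. Conrey, *Notes on eigenvalue distributions for the classical compact groups*, in Recent Perspectives in Random Matrix Theory and Number Theory, London Math. Soc. Lecture Note Ser. 322, Cambridge Univ. Press, 2005, 111–145.

[G1] F. Ge, *Real moments of the logarithmic derivative of characteristic polynomials in random matrix ensembles*, arXiv:2304.02153.

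[G2] F. Ge, *On the logarithmic derivative of characteristic polynomials for random unitary matrices*, Bull. Lond. Math. Soc. 56 (2024), 1114–1128.

[NN] J. Najnudel and A. Nikeghbali, *Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms*, arXiv:2609.15862.
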